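\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbT}{\mathbb T}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dec}[1]{\left\|#1\right\|_{\mathrm{dec}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

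\begin{document}

\title{Optimal Majorants and Attainment of the Decomposable Norm of Maps Between $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L07, 46L05, 47L25}
\keywords{decomposable map, completely positive map, $C^*$-algebra}

\begin{abstract}
Haagerup asked in 1985 whether the infimum defining the decomposable norm of a map between $C^*$-algebras is always attained. We show that it is not, even for maps on $\ell^\infty_2$. We then determine all pairs $(\A,\B)$ of separable unital $C^*$-algebras for which it is attained for every decomposable map from $\A$ to $\B$. There are three cases: $\A=\bbC$; or $\B$ is the direct sum of an abelian and a finite dimensional algebra; or $\A$ is finite dimensional and $\B$ is the sum of its center and an ideal which is a $c_0$-sum of matrix algebras. In particular, attainment always holds for abelian $\B$, and it fails whenever $\A\neq\bbC$ and $\B$ has an infinite dimensional irreducible representation.
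\end{abstract}
\maketitle

\section{Introduction and Optimal Majorants}

Let $u:\A\to\B$ be a linear map between $C^*$-algebras, and put $u_*(a)=u(a^*)^*$. Call a pair $S=(S_1,S_2)$ of linear maps from $\A$ to $\B$ a \emph{majorant} of $u$ if
\[
a\mapsto\begin{pmatrix}S_1(a)&u(a)\\ u_*(a)&S_2(a)\end{pmatrix}
\]
is a completely positive map into $M_2(\B)$, and call $|S|:=\max\{\norm{S_1},\norm{S_2}\}$ its \emph{size}. The maps which have a majorant are the \emph{decomposable} maps, that is, the linear combinations of completely positive maps. Haagerup~\cite{Ha} defined the \emph{decomposable norm} $\dec u$ as the infimum of the sizes of the majorants of $u$. A majorant of size $\dec u$ will be called \emph{optimal}.

When $\B$ is a von Neumann algebra, optimal majorants exist by weak-$*$ compactness. When $\B$ is injective, they are supplied by the decomposition theorem of Wittstock and Paulsen (see~\cite[Chapter~8]{Pa}). Haagerup~\cite{Ha} asked whether they always exist, and Pisier and Roydor~\cite[Section~4]{PR} recently recorded that the question remains open.

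In this note we answer Haagerup's question negatively, and we find exactly which separable unital algebras admit a counterexample.

Unless we say otherwise, $C^*$-algebras are unital and nonzero. We write $Z(\B)$ for the center of $\B$, $\ell^\infty_2$ for $\bbC\oplus\bbC$, and $\K$ for the compact operators on a separable infinite dimensional Hilbert space. Background on completely positive and decomposable maps may be found in~\cite{Pa,Pi}.

\begin{definition}\label{def}
A separable $C^*$-algebra $\B$ is \emph{almost abelian} if $\B=Z(\B)+\J$, where $\J$ is a closed ideal isomorphic to a $c_0$-direct sum $\bigoplus_n M_{k_n}$ with all $k_n\geq2$. The sum may be finite or empty.
\end{definition}

In this situation the unit $P_n$ of the $n$th summand is a central projection of $\B$. The irreducible representations of $\B$ are the maps $\pi_n(b)=bP_n$, together with the characters, which vanish on $\J$. If there are only finitely many summands, then $\B$ is the direct sum of an abelian and a finite dimensional algebra.

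\begin{theorem}\label{main}
Let $\A$ and $\B$ be separable unital $C^*$-algebras. Every decomposable map from $\A$ to $\B$ has an optimal majorant if and only if at least one of the following holds:
\begin{enumerate}
\item[i)] $\A=\bbC$;
\item[ii)] $\B$ is the direct sum of an abelian and a finite dimensional algebra, either of which may be absent;
\item[iii)] $\A$ is finite dimensional and $\B$ is almost abelian.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{apps}. The following elementary facts will be used freely.

A sum of majorants is a majorant of the sum of the maps. If $S$ is a majorant of $u$, then it is a majorant of $zu$ for $z\in\bbT$, the pair $(\lambda S_1,\lambda^{-1}S_2)$ is a majorant of $u$ for $\lambda>0$, and $(S_2,S_1)$ is a majorant of $u_*$. Composing on either side with a unital completely positive map takes majorants to majorants without increasing the size. The majorant condition may be checked in each irreducible representation of $\B$.

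If $\omega$ is a state and $x\in\B$, then $\omega(\cdot)x$ has the majorant $S_1=S_2=\norm x\omega(\cdot)1$. Hence when $\A$ is finite dimensional, expansion in a basis of $\A^*$ consisting of states gives $\dec u\leq K_\A\norm u$, with $K_\A$ independent of $\B$.

We identify a map $\ell^\infty_2\to\B$ with the pair $x=(x_1,x_2)$ of its values on the minimal projections. A majorant then amounts to elements $r_1,r_2,c_1,c_2\in\B$ such that
\begin{equation}\label{blocks}
G_j:=\begin{pmatrix}r_j&x_j\\ x_j^*&c_j\end{pmatrix}\geq0\qquad(j=1,2),
\end{equation}
and its size is $\max\{\norm{r_1+r_2},\norm{c_1+c_2}\}$. Put
\[
N(x)=\max_{z\in\bbT}\norm{x_1+zx_2}.
\]
The next lemma is known; for von Neumann algebras it is in~\cite{Ha}. We need it for $C^*$-algebras and include a proof. The use of tridiagonal matrices is familiar from work on Ando's numerical radius theorem; see~\cite{An,FKP}.

\begin{lemma}\label{two}
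For every pair $x$ in a $C^*$-algebra $\B$, we have $\dec x=N(x)$.
\end{lemma}

\begin{proof}
Given \eqref{blocks}, the matrix $\left(\begin{smallmatrix}r_1+r_2&x_1+zx_2\\ (x_1+zx_2)^*&c_1+c_2\end{smallmatrix}\right)$ is positive for each $z\in\bbT$. Thus $N(x)\leq\dec x$.

Now let $t>N(x)$ and $m\geq2$. Let $Y\in M_m(\B)$ have $x_1$ on the diagonal, $x_2$ on the superdiagonal, and zeros elsewhere. It is a compression of $x_1\otimes1+x_2\otimes U$ with $U$ a bilateral shift, so $\norm Y\leq N(x)$. Therefore $W=\left(\begin{smallmatrix}t&Y\\ Y^*&t\end{smallmatrix}\right)$ is positive and invertible. After the coordinates are put in the order $m+1,1,m+2,2,\dots,2m,m$, the matrix $W$ is tridiagonal.

Subtract from this tridiagonal matrix the positive block
\[
\begin{pmatrix}W_{11}&W_{12}\\ W_{21}&W_{21}W_{11}^{-1}W_{12}\end{pmatrix}.
\]
What is left is a Schur complement, which is positive, invertible and tridiagonal in the remaining coordinates. By induction, $W$ is a sum of positive blocks supported on consecutive pairs of coordinates.

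In the original order, $m$ of these blocks have the form $G_1$ and $m-1$ have the form $G_2$. Their upper left entries add up to $mt1$, and so do their lower right entries. Discard one block of the first kind, and average the $m-1$ blocks of each kind. This gives a majorant of size at most $mt/(m-1)$.
\end{proof}

All of our counterexamples come from the following construction. We choose weights which give equality in the Schur test for a bidiagonal matrix. A circle of extremal vectors then determines the optimal majorant completely, including on coordinates whose weight is very small.

Let $\Lambda$ be $\{1,\dots,d\}$ or $\bbN$. Take numbers $p_n>0$ for $n\in\Lambda$, and $q_n>0$ when both $n$ and $n+1$ lie in $\Lambda$. Put $q_n=0$ for all other $n$, and assume that $\sum p_n+\sum q_n=1$. Set
\[
\xi_n=(q_{n-1}+p_n)^{1/2},\qquad \eta_n=(p_n+q_n)^{1/2},
\]
and define operators on $\ell^2(\Lambda)$ by
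\[
x_1e_n=\frac{p_n}{\eta_n\xi_n}\,e_n,\qquad x_2e_1=0,\qquad x_2e_{n+1}=\frac{q_n}{\eta_n\xi_{n+1}}\,e_n .
\]

\begin{theorem}\label{rigid}
The pair $x=(x_1,x_2)$ satisfies $N(x)=1$. It has exactly one majorant of size at most $1$ among the bounded operators on $\ell^2(\Lambda)$, namely
\[
r_1=\diag(p_n/\eta_n^2),\quad r_2=1-r_1,\qquad c_1=\diag(p_n/\xi_n^2),\quad c_2=1-c_1 .
\]
\end{theorem}

\begin{proof}
With these choices, $G_1$ and $G_2$ are, apart from zero summands, direct sums of the positive matrices
\[
p_n\begin{pmatrix}\eta_n^{-2}&(\eta_n\xi_n)^{-1}\\ (\eta_n\xi_n)^{-1}&\xi_n^{-2}\end{pmatrix}
\quad\text{and}\quad
q_n\begin{pmatrix}\eta_n^{-2}&(\eta_n\xi_{n+1})^{-1}\\ (\eta_n\xi_{n+1})^{-1}&\xi_{n+1}^{-2}\end{pmatrix},
\]
respectively. So we have a majorant of size $1$, and $N(x)\leq1$.

For $z\in\bbT$, consider the unit vectors $\xi^z=\sum z^n\xi_ne_n$ and $\eta^z=\sum z^n\eta_ne_n$. They satisfy
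\[
\ip{x_1\xi^z}{\eta^z}=\sum p_n\qquad\text{and}\qquad\ip{x_2\xi^z}{z\eta^z}=\sum q_n .
\]
In particular $N(x)=1$. Now take any majorant of size at most $1$, and put $\zeta_1=(\eta^z,-\xi^z)$ and $\zeta_2=(z\eta^z,-\xi^z)$. Then
\[
\ip{G_1\zeta_1}{\zeta_1}+\ip{G_2\zeta_2}{\zeta_2}
=\ip{(r_1+r_2)\eta^z}{\eta^z}+\ip{(c_1+c_2)\xi^z}{\xi^z}-2\leq0 .
\]
Since $G_j\geq0$, it follows that $G_j\zeta_j=0$. That is,
\[
r_1\eta^z=x_1\xi^z,\quad c_1\xi^z=x_1^*\eta^z,\quad zr_2\eta^z=x_2\xi^z,\quad c_2\xi^z=zx_2^*\eta^z .
\]
Taking Fourier coefficients shows that each of the families $\{\xi^z\}$ and $\{\eta^z\}$ has dense span. Hence these equations determine all four operators.
\end{proof}

\begin{example}\label{small}
Take $\Lambda=\{1,2\}$, $p_1=1-2\delta$ and $q_1=p_2=\delta$, where $\delta=1/(n+2)$ and $n\in\bbN$. We obtain a pair $x^{(n)}$ in $M_2$,
\[
x_1^{(n)}=\begin{pmatrix}\sqrt{n/(n+1)}&0\\0&1/\sqrt2\end{pmatrix},\qquad
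x_2^{(n)}=\frac1{\sqrt{2(n+1)}}\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
Its only majorant of size at most $1$ has
\[
r_1=\diag\left(\tfrac n{n+1},1\right),\qquad c_1=\diag\left(1,\tfrac12\right),\qquad c_2=\diag\left(0,\tfrac12\right).
\]
Passing to the adjoint pair interchanges $r_j$ and $c_j$. So for the adjoint pair, the $(2,2)$ entry of $c_1$ is $1$ instead of $\frac12$.

Let $\D$ be the $C^*$-algebra of sequences in $M_2$ which converge to a diagonal matrix. Let $w$ be the pair in $\D$ whose $n$th term is $x^{(n)}$ for odd $n$, and is the adjoint of $x^{(n)}$ for even $n$.
\end{example}

\begin{corollary}\label{first}
The map $w:\ell^\infty_2\to\D$ has no optimal majorant.
\end{corollary}

\begin{proof}
By Lemma~\ref{two}, $\dec w=N(w)=1$. In a majorant of size $1$, the $(2,2)$ entries of the sequence $c_1$ would alternate between $\frac12$ and $1$. Such a sequence does not belong to $\D$.
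\end{proof}

This instability does not occur when the range is abelian. Let $X$ be a compact Hausdorff space and let $u:\A\to C(X)$ be decomposable. A superscript $t\in X$ will denote composition with evaluation at $t$. Writing out the definition of complete positivity shows that a pair $S$ of linear maps into $C(X)$ is a majorant of $u$ exactly when all the functionals $S_i^t$ are positive and
\begin{equation}\label{cs}
|u^t(b^*a)|^2\leq S_1^t(b^*b)\,S_2^t(a^*a)\qquad(a,b\in\A,\ t\in X).
\end{equation}
Let $m(t)$ be the infimum of $|S^t|$ over all majorants $S$ of $u$. Rescaling by $\lambda$ and $\lambda^{-1}$ gives $m(t)^2\leq S_1^t(1)S_2^t(1)$ for each such $S$. The proof of the next lemma is modelled on the variational formula for parallel sums (see~\cite{AD}).

\begin{lemma}\label{stable}
If $S$ and $T$ are majorants of $u$ and $|S^t|,|T^t|\leq M$, then
\[
\norm{S_i^t-T_i^t}\leq2\left(M^2-m(t)^2\right)^{1/2}\qquad(i=1,2).
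\]
\end{lemma}

\begin{proof}
Assume $M>0$. For self-adjoint $k\in\A$, put $R_1=\frac12(S_1+T_1)$ and
\[
R_2(a)=\tfrac12S_2\big((1-k)a(1-k)\big)+\tfrac12T_2\big((1+k)a(1+k)\big).
\]
Write $b^*a=\frac12b^*a(1-k)+\frac12b^*a(1+k)$. Apply \eqref{cs} for $S$ to the first term and for $T$ to the second. The Cauchy--Schwarz inequality then shows that $R$ satisfies \eqref{cs}, so $R$ is a majorant of $u$. Moreover $R_1^t(1)\leq M$, and
\[
R_2^t(1)\leq M(1+\norm k^2)-(S_2^t-T_2^t)(k).
\]
Let $d=\norm{S_2^t-T_2^t}$, and take the infimum over self-adjoint $k$ with $\norm k\leq d/(2M)$. We get
\[
m(t)^2\leq M\left(M-\frac{d^2}{4M}\right)=M^2-\frac{d^2}4 .
\]
This is the case $i=2$. For $i=1$, apply the same argument to $u_*$.
\end{proof}

\section{Applications}\label{apps}

We now use Theorem~\ref{rigid} and Lemma~\ref{stable} to prove the two directions of Theorem~\ref{main}. Two classical results are needed.

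\begin{theorem}[Kadison; see {\cite[2.8.3]{Di}}]\label{kadison}
Let $\pi$ be the direct sum of finitely many pairwise inequivalent irreducible representations of a $C^*$-algebra $\B$. Let $T$ be a self-adjoint operator which is block diagonal for this decomposition, and let $E$ be a finite dimensional subspace. Then $\pi(b)|_E=T|_E$ for some self-adjoint $b\in\B$.
\end{theorem}

\begin{theorem}[Cohen--Hewitt; see {\cite[32.22]{HR}}]\label{cohen}
Let $\I$ be a possibly nonunital $C^*$-algebra, and let $V$ be a Banach right $\I$-module in which $V\I$ has dense span. Then every element of $V$ has the form $vd$ with $v\in V$ and $d\in\I$.
\end{theorem}

\subsection{Ranges Which Are Not Almost Abelian}

To move our examples into a given algebra, we first lift them. The following is an instance of the known principle that homogeneous norm relations can be lifted (compare~\cite{LS}).

\begin{lemma}\label{lift}
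Let $\kappa$ be a $*$-homomorphism defined on a $C^*$-algebra $\C$, and let $x$ be a pair in $\kappa(\C)$ with $N(x)=1$. Then $x=\kappa(y)$ for a pair $y$ in $\C$ with $N(y)=1$.
\end{lemma}

\begin{proof}
Take any lifts $y_1,y_2$, and put $y(z)=y_1+zy_2$ and $\I=\ker\kappa$. The function $f(z)=(y(z)^*y(z)-1)_+^{1/2}$ belongs to $C(\bbT,\I)$. By Theorem~\ref{cohen}, $f=vd$ with $v\in C(\bbT,\I)$ and $d\in\I$. After rescaling we may assume $\norm v\leq1$. Then
\[
y(z)^*y(z)\leq1+f(z)^*f(z)\leq1+d^*d\qquad(z\in\bbT).
\]
So the elements $y_j(1+d^*d)^{-1/2}$ form a lift with $N\leq1$. Equality holds because $\kappa$ is contractive.
\end{proof}

The next lemma shows that one of two configurations is always available. The category argument in its proof is of a kind going back to Kaplansky~\cite{Ka}.

\begin{lemma}\label{structure}
Suppose $\B$ is separable and not almost abelian. Then at least one of the following holds:
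\begin{enumerate}
\item[a)] there are a self-adjoint $h\in\B$ and elements $v_1,v_2,\ldots\in\B$ of norm one such that
\[
hv_n=v_n,\qquad v_nh=0,\qquad v_n^*v_m=v_nv_m^*=0\quad(n\neq m);
\]
\item[b)] $\B$ has a quotient isomorphic to $\K+\bbC1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We assume that both (a) and (b) fail, and show that $\B$ is almost abelian. Fix a self-adjoint $b\in\B$ and real numbers $\alpha<\beta$. Put $f=(b-\beta)_+$ and $g=(\alpha-b)_+$. We claim that
\begin{equation}\label{rank}
\sum_{\pi}\min\{\rank\pi(f),\rank\pi(g)\}<\infty,
\end{equation}
where $\pi$ runs over the equivalence classes of irreducible representations.

Let $\X$ be the closure of $f\B g$. Let $h=\phi(b)$, where $\phi$ is a real continuous function equal to $0$ on $(-\infty,\alpha]$ and to $1$ on $[\beta,\infty)$. Then $hy=y$ and $yh=0$ for $y\in\X$. Suppose that $y^*y$ has infinite spectrum for some $y\in\X$. We can then choose real continuous functions $\phi_n$ with pairwise disjoint supports, such that $\phi_n(0)=0$ and $y\phi_n(y^*y)\neq0$. After normalization, the elements $y\phi_n(y^*y)$ satisfy (a). So $y^*y$ has finite spectrum for every $y\in\X$.

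Consequently $\X$ is the union of the closed sets
\[
\X_m=\{y\in\X: 1,y^*y,\dots,(y^*y)^m\text{ are linearly dependent}\},
\]
and by Baire's theorem some $\X_m$ has an interior point $y_0$. Given $y\in\X$, put $y_s=y_0+s(y-y_0)$ for real $s$. The elements $(y_s^*y_s)^j$, $0\leq j\leq m$, lie in a fixed finite dimensional space, and their coordinates are polynomials in $s$. The minors of order $m+1$ of the coordinate matrix vanish for small $s$, and hence for all $s$. Thus $\X=\X_m$, so each $y^*y$ has at most $m$ points in its spectrum.

Suppose that the sum in \eqref{rank} exceeds $m$. Then there is a finite direct sum $\pi$ of inequivalent irreducible representations, with two orthonormal families
\[
\xi_i=\pi(f)\xi_i',\qquad \eta_i=\pi(g)\eta_i'\qquad(1\leq i\leq m+1),
\]
such that for each $i$ the vectors $\xi_i'$ and $\eta_i'$ lie in the same irreducible summand. The operator $T=\sum_i i\,\ip{\,\cdot\,}{\eta_i'}\xi_i'$ is block diagonal. Apply Theorem~\ref{kadison} to its real and imaginary parts. This gives $c\in\B$ such that $\pi(c)$ agrees with $T$ on the vectors $\pi(g)\eta_i$, and $\pi(c)^*$ agrees with $T^*$ on the vectors $\pi(f)\xi_i$. For $y=fcg$ we obtain $\pi(y)\eta_i=i\xi_i$ and $\pi(y)^*\xi_i=i\eta_i$. So the spectrum of $y^*y$ has at least $m+1$ points. This contradiction proves \eqref{rank}.

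Let $\pi$ be an infinite dimensional irreducible representation. By \eqref{rank}, the essential spectrum of $\pi(b)$ is a single point for each self-adjoint $b$. Hence $\pi(\B)\subseteq\K+\bbC1$, and irreducibility forces equality. As (b) fails, all irreducible representations of $\B$ are finite dimensional.

Next fix a self-adjoint $b$ and $\delta>0$, and divide $[-\norm b,\norm b]$ into finitely many intervals of length at most $\delta/4$. If the spectrum of $\pi(b)$ has diameter at least $\delta$, then one of these intervals $[\alpha,\beta]$ lies strictly between its least and greatest points. By \eqref{rank}, this happens for only finitely many $\pi$. Since $\B$ is separable, it follows that the irreducible representations of dimension at least two form a countable family $\pi_n:\B\to M_{k_n}$. It also follows that, with $\tr$ the normalized trace,
\begin{equation}\label{czero}
\big(\pi_n(b)-\tr(\pi_n(b))1\big)_n\in\textstyle\bigoplus_nM_{k_n}\qquad(b\in\B).
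\end{equation}

Let $\J$ be the closed ideal generated by the commutators, and let $\Theta=\bigoplus_n\pi_n$. Characters vanish on $\J$, so $\Theta$ is faithful on $\J$. By \eqref{czero}, $\Theta(\J)\subseteq\bigoplus_nM_{k_n}$. The restrictions $\pi_n|_\J$ are nonzero, hence irreducible and pairwise inequivalent. The structure theorem for $C^*$-algebras of compact operators~\cite[Section~1.4]{Ar} now gives $\Theta(\J)=\bigoplus_nM_{k_n}$.

Given $b\in\B$, choose $j\in\J$ so that $\Theta(j)$ is the sequence in \eqref{czero}. Then $b-j$ is scalar in every irreducible representation, so it is central. Thus $\B=Z(\B)+\J$.
\end{proof}

\begin{theorem}\label{notalmost}
Suppose $\B$ is separable and not almost abelian, and let $\A\neq\bbC$ be any unital $C^*$-algebra. Then there is a decomposable map $\A\to\B$ of rank at most two which has no optimal majorant.
\end{theorem}

\begin{proof}
Choose $a\in\A$ with $0\leq a\leq1$, and states $\omega_1,\omega_2$ with $\omega_1(a)=1$ and $\omega_2(a)=0$. The maps $\iota(\lambda_1,\lambda_2)=\lambda_1a+\lambda_2(1-a)$ and $E=(\omega_1,\omega_2)$ are unital and completely positive, and $E\iota$ is the identity on $\ell^\infty_2$. Hence $\dec{yE}=\dec y$ for every $y:\ell^\infty_2\to\B$, and an optimal majorant of $yE$ yields one of $y$. It therefore suffices to treat $\A=\ell^\infty_2$. By Lemma~\ref{two}, we must find a pair $y$ in $\B$ with $N(y)=1$ and no majorant of size $1$.

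Suppose that (a) of Lemma~\ref{structure} holds. For each $n$, the GNS construction gives a representation of $\B$ and a unit vector $\zeta_n$ with $v_n^*v_n\zeta_n=\zeta_n$. By the relations in (a), the vectors $v_n\zeta_n,\zeta_n$ are orthonormal, and their span reduces $h$ and every $v_m$. In this basis $h$ acts as $e_{11}$, $v_n$ acts as $e_{12}$, and $v_m$ acts as $0$ for $m\neq n$. Let $\kappa_n:\B\to M_2$ be the compression to this span. As $\B$ is separable, we may pass to a subsequence, relabel, and assume that $\kappa_n(b)$ converges for every $b\in\B$.

The map $\kappa=(\kappa_n)$ is a $*$-homomorphism of $C^*(1,h,v_1,v_2,\dots)$ onto the algebra $\D$ of Example~\ref{small}. By Lemma~\ref{lift}, the pair $w$ has a lift $y$ with $N(y)=1$. If $y$ had a majorant of size $1$ in $\B$, then applying the unital completely positive map $\kappa_n$ would give a majorant of the $n$th term of $w$, of size at most $1$. The $(2,2)$ entries of $\kappa_n(c_1)$ would then alternate between $\frac12$ and $1$. This contradicts the convergence of $\kappa_n(c_1)$.

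Suppose instead that (b) holds. Use Theorem~\ref{rigid} with $\Lambda=\bbN$ and
\[
p_n=\frac{1}{(e-1)(2n-1)!},\qquad q_n=\frac1{(e-1)(2n)!}.
\]
For $n\geq2$ we have
\[
\frac{p_n}{\eta_n\xi_n}\leq\frac1{\sqrt{2n-1}},\qquad
\frac{q_n}{\eta_n\xi_{n+1}}\leq\frac1{\sqrt{2n}},\qquad
\frac{p_n}{\xi_n^2}=\frac1{2n}.
\]
In particular $x_1$ and $x_2$ are compact. The pair $x'=(x_1\oplus x_2,\,x_2\oplus x_1)$ in $\K$ satisfies $N(x')=1$. Lift it to a pair $y$ in $\B$ with $N(y)=1$.

A majorant of $y$ of size $1$ would give a majorant of $x'$ in $\K+\bbC1$ of size at most $1$. Compress it to each of the two summands and apply Theorem~\ref{rigid}. For $n\geq2$, the $n$th diagonal entry of $c_1$ is then $1/(2n)$ on the first summand and $1-1/(2n)$ on the second. This is impossible, since the diagonal entries of an operator in $\K+\lambda1$ tend to $\lambda$ along every orthonormal sequence.
\end{proof}

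\begin{corollary}
If a separable $C^*$-algebra $\B$ has an infinite dimensional irreducible representation, then some map $\ell^\infty_2\to\B$ has no optimal majorant. This applies to every infinite dimensional simple separable unital $C^*$-algebra.
\end{corollary}

\subsection{An Application to Infinite Dimensional Domains}

When the domain is infinite dimensional, Example~\ref{small} also produces counterexamples in almost abelian algebras.

\begin{theorem}\label{infinite}
Suppose $\A$ is separable and infinite dimensional, and $\B=Z(\B)+\J$ is almost abelian, where $\J$ has infinitely many summands. Then some decomposable map $\A\to\B$ has no optimal majorant.
\end{theorem}

\begin{proof}
An infinite dimensional $C^*$-algebra contains pairwise orthogonal positive elements $a_0,a_1,\dots$ of norm one. Choose states $\nu_k$ with $\nu_k(a_k)=1$, so that $\nu_k(a_l)=0$ for $l\neq k$. Passing to a subsequence, we may assume that $\nu_k$ converges weak-$*$ to a state $\nu$. For $n\geq1$ put
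\[
\mu_n=\tfrac12(\nu_{2n-1}-\nu_{2n}),\qquad\omega_n=\tfrac12(\nu_{2n-1}+\nu_{2n}).
\]
Then $\mu_n\to0$ and $\omega_n\to\nu$ weak-$*$.

Place the pair $x^{(n)}$ of Example~\ref{small}, and its optimal majorant $(r_j^{(n)},c_j^{(n)})$, in the upper left $2\times2$ corner of the $n$th summand of $\J$. Since $\|x_1^{(n)}\|\leq1$ and $\|x_2^{(n)}\|\to0$, the formula
\[
u(a)=\sum_n\big(\mu_n(a)x_1^{(n)}+\nu_0(a)x_2^{(n)}\big)
\]
defines a map into $\J$.

Fix $m$, let $\varepsilon_m=\sup_{n>m}\|x_2^{(n)}\|$, and define
\begin{align*}
R(a)&=\big(\nu(a)+\varepsilon_m\nu_0(a)\big)\Big(1-\sum_{n\leq m}P_n\Big)+\sum_{n>m}\big(\omega_n(a)-\nu(a)\big)P_n,\\
S_1(a)&=R(a)+\sum_{n\leq m}\big(\omega_n(a)r_1^{(n)}+\nu_0(a)r_2^{(n)}\big).
\end{align*}
Define $S_2$ in the same way, with $c_j^{(n)}$ in place of $r_j^{(n)}$. These maps take values in $\B$. For $n\leq m$, the pair $\pi_nS$ is a majorant of $\pi_nu$ by the choice of $r_j^{(n)}$ and $c_j^{(n)}$. For $n>m$ the same is true, because $\pi_nS_i=(\omega_n+\varepsilon_m\nu_0)(\cdot)1$. For a character $\chi$, we have $\chi u=0$ and $\chi S_i=\nu+\varepsilon_m\nu_0$. Thus $S$ is a majorant of $u$ of size at most $1+\varepsilon_m$, and $\dec u\leq1$.

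Now suppose that $S$ is a majorant of $u$ of size at most $1$. Let $\kappa_n:\B\to M_2$ be the compression to the $n$th corner. Then
\[
\kappa_nu(a_{2n-1})=\tfrac12x_1^{(n)},\qquad\kappa_nu(a_{2n})=-\tfrac12x_1^{(n)},\qquad\kappa_nu(a_0)=x_2^{(n)} .
\]
Hence the values of $\kappa_nS_1$ and $\kappa_nS_2$ at $a_{2n-1}+a_{2n}$ and at $a_0$ form a majorant of $x^{(n)}$. Its size is at most $1$, since $a_0+a_{2n-1}+a_{2n}\leq1$. By Example~\ref{small},
\[
\kappa_n(S_2(a_0))=\diag\left(0,\tfrac12\right)\quad\text{for every }n .
\]
But for $b\in Z(\B)+\J$, the distance from $\kappa_n(b)$ to the scalars tends to zero. This is a contradiction.
\end{proof}

\subsection{Applications to Abelian and Almost Abelian Ranges}

We turn to the positive results.

\begin{theorem}\label{abelian}
If $\A$ is separable and $X$ is a compact Hausdorff space, then every decomposable map $u:\A\to C(X)$ has an optimal majorant.
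\end{theorem}

\begin{proof}
We may assume that $\dec u=1$. Let $0<\varepsilon\leq1$, let $S$ be a majorant with $|S|\leq M:=1+\varepsilon$, and let $F$ be a finite subset of the unit ball of $\A$. We claim that there is a majorant $S'$ such that
\begin{equation}\label{step}
|S'|\leq1+\varepsilon/2\qquad\text{and}\qquad\norm{S_i'(a)-S_i(a)}\leq5\sqrt\varepsilon\quad(a\in F,\ i=1,2).
\end{equation}

Fix $t\in X$. Since $m(t)\leq1$, the number $\gamma=M-m(t)$ is at least $\varepsilon$. Choose a majorant $T$ with $|T^t|\leq m(t)+\varepsilon/4$. As $M+m(t)\leq3$, Lemma~\ref{stable} gives $\norm{S_i^t-T_i^t}\leq4\sqrt\gamma$. Put $\theta=\varepsilon/\gamma$ and $R=(1-\theta)S+\theta T$. This is a majorant of $u$, and
\[
|R^t|\leq M-\theta\gamma+\theta\varepsilon/4\leq1+\varepsilon/4,\qquad
\norm{R_i^t-S_i^t}\leq4\varepsilon/\sqrt\gamma\leq4\sqrt\varepsilon .
\]
The functions $R_i(1)$ and $R_i(a)-S_i(a)$ are continuous. So for $s$ in a neighborhood of $t$ we have $|R^s|\leq1+\varepsilon/2$, and $|R_i^s(a)-S_i^s(a)|\leq5\sqrt\varepsilon$ for $a\in F$.

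Cover $X$ by finitely many such neighborhoods, and combine the corresponding majorants using a subordinate partition of unity. The majorant condition is pointwise and convex, so the result is a majorant $S'$ satisfying \eqref{step}.

Now choose increasing finite sets $F_n$ whose union is dense in the unit ball of $\A$. Repeated use of \eqref{step} gives majorants $S^{(n)}$ with $|S^{(n)}|\leq1+2^{-n}$ and
\[
\|S_i^{(n+1)}(a)-S_i^{(n)}(a)\|\leq5\cdot2^{-n/2}\qquad(a\in F_n).
\]
They converge pointwise in norm, and their limit is a majorant of size at most $1$.
\end{proof}

\begin{theorem}\label{finite}
If $\A$ is finite dimensional and $\B$ is almost abelian, then every linear map $u:\A\to\B$ has an optimal majorant.
\end{theorem}

\begin{proof}
Maps into matrix algebras have optimal majorants by compactness. For a functional $\phi\in\A^*$, Lemma~\ref{stable} with $X$ a single point shows that the optimal majorant is unique. Call it $\sigma(\phi)$.

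Let $T$ be an optimal majorant of a map $v:\A\to M_k$, and put $\varepsilon=\dec{\phi(\cdot)1-v}$. We claim that for each self-adjoint contraction $a\in\A$,
\begin{equation}\label{near}
\norm{T_i(a)-\sigma_i(\phi)(a)1}\leq\varepsilon+4\big(\varepsilon(\dec\phi+\varepsilon)\big)^{1/2}.
\end{equation}
Indeed, let $E$ be an optimal majorant of $\phi(\cdot)1-v$. For any state $\omega$ of $M_k$, the pair $\omega\circ(T+E)$ is a majorant of $\phi$ of size at most $\dec\phi+2\varepsilon$. Compare it with $\sigma(\phi)$ using Lemma~\ref{stable}, and take the supremum over $\omega$. This gives \eqref{near}. The case $k=1$ shows that $\sigma$ is continuous; this is a form of the familiar continuity of the absolute value of a functional.

Using a basis of $\A$, write $u=z+j$ with linear maps $z:\A\to Z(\B)$ and $j:\A\to\J$. Identify $Z(\B)$ with $C(X)$. The map $t\mapsto z^t\in\A^*$ is continuous, so the formula $R_i^t=\sigma_i(z^t)$ defines linear maps $R_i:\A\to Z(\B)$.

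Each $\pi_n$ restricts on the center to evaluation at a point $t_n$, and
\[
\dec{z^{t_n}(\cdot)1-\pi_nu}=\dec{\pi_nj}\leq K_\A\norm{\pi_nj}.
\]
If there are infinitely many summands, these numbers tend to zero. Let $T^{(n)}$ be an optimal majorant of $\pi_nu$. By \eqref{near}, the series in
\[
S_i(a)=R_i(a)+\sum_n\big(T_i^{(n)}(a)-R_i(a)P_n\big)
\]
converges in $\J$.

We have $\pi_nS=T^{(n)}$, and $\chi S=\sigma(\chi u)$ for every character $\chi$. Thus $\pi S$ is an optimal majorant of $\pi u$ for every irreducible representation $\pi$. It follows that $S$ is a majorant of $u$ and that $|S|=\sup_\pi\dec{\pi u}\leq\dec u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In case (i), the pair given by $S_1(1)=S_2(1)=\norm{u(1)}1$ is an optimal majorant. In case (ii), use Theorem~\ref{abelian} on the abelian summand and compactness on the finite dimensional summand. Case (iii) is Theorem~\ref{finite}.

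Conversely, suppose that (i), (ii) and (iii) all fail. If $\B$ is not almost abelian, Theorem~\ref{notalmost} gives a map with no optimal majorant. If $\B$ is almost abelian, then $\A$ is infinite dimensional and $\J$ has infinitely many summands, so Theorem~\ref{infinite} applies.
\end{proof}

\begin{remark}
For a self-adjoint map $v$, the decomposable norm is also the infimum of $\norm{v_1+v_2}$ over all decompositions $v=v_1-v_2$ into completely positive maps~\cite{Ha}. This infimum need not be attained either. Let $u:\A\to\B$ have no optimal majorant, and put $v=\left(\begin{smallmatrix}0&u\\ u_*&0\end{smallmatrix}\right)$.

A majorant $S$ of $u$ gives the decomposition $v_{1,2}=\frac12(\diag(S_1,S_2)\pm v)$, for which $\norm{v_1+v_2}=|S|$. Conversely, given a decomposition, add $v_1$ to the conjugate of $v_2$ by $\diag(1,-1)$. This shows that the diagonal entries of $v_1+v_2$ form a majorant of $u$, of size at most $\norm{v_1+v_2}$. So the two infima agree, and neither is attained.
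\end{remark}

Separability of $\B$ cannot be removed from Theorem~\ref{main}, because maps into von Neumann algebras always have optimal majorants. Our arguments do not settle the corresponding issue for the domain.

\begin{question}
Does Theorem~\ref{abelian} remain true when $\A$ is not separable?
\end{question}

\end{document}
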